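# On nonminimal coupling to torsion, the motion of gyroscopes, and Gravity Probe B

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hehl, Obukhov, and Puetzfeld showed that minimally coupled matter senses torsion only through its elementary particle spin. They left nonminimal coupling as a loophole. We consider elastic test bodies whose Lagrangian depends on the geometry in an *arbitrary* way. Whenever the axis of a small spherical gyroscope obeys a precession law, that law is parallel transport with the torsion-free connection determined by free fall. We also solve the inverse variational problem for autoparallels around an isolated source, without expanding in the field strength. If inertia becomes special-relativistic at infinity, the postulates of Mao et al. for Gravity Probe B can be realized if and only if the torsion is a pure gradient. Their predictions, and those of March et al., then coincide with the predictions of a torsion-free metric.

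## 1. Introduction

Whether a body without elementary particle spin can respond to the torsion of spacetime has been debated for more than fifty years. Mao et al. [2] postulated that it can, and proposed to constrain seven torsion parameters with the quartz gyroscopes of Gravity Probe B (GPB). March et al. [3] applied the same framework to the Moon and Mercury.

Hehl, Obukhov, and Puetzfeld [1] answered that the conservation laws of the Poincaré gauge theory (PG) exclude these postulates. Their derivation assumes *minimal* coupling. They also argued against "Hypothesis T", according to which some consistent nonstandard theory couples torsion to macroscopic rotation, on the ground that orbital angular momentum has no local density. That argument does not determine how a nonminimally coupled gyroscope moves, and such matter can indeed depend on torsion [11].

We drop the restriction on the coupling and obtain three results.

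1. The precession law of a gyroscope, if there is one, is fixed by the free fall of its material, and the connection involved is torsion-free (Theorems 1 and 2).
2. The spin postulate of Mao et al. is impossible unless the tensor and axial pieces of the torsion vanish (Theorem 3).
3. Around an isolated source, autoparallel motion follows from an action with special-relativistic inertia at infinity if and only if the tensor piece vanishes and the vector piece is a gradient (Theorem 4).

These statements are exact in the curvature and the torsion. No gravitational field equation is used.

## 2. Torsion decomposed, ordinary matter introduced

We use the signature $(-+++)$ and otherwise the conventions of [1]. The metric-compatible connection is $\Gamma_{ij}{}^k=\widetilde\Gamma_{ij}{}^k-K_{ij}{}^k$, where a tilde marks Riemannian quantities. Its torsion is $T_{ij}{}^k=2\Gamma_{[ij]}{}^k$. We write $T(u,s)$ and $K(u)s$ for the vectors $T_{ij}{}^ku^is^j$ and $K_{ij}{}^ku^is^j$. All fields are smooth.

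Under the full Lorentz group, the torsion splits into three inequivalent irreducible pieces: the tensor piece ${}^{(1)}T$, the vector piece

$${}^{(2)}T_{ij}{}^k=\delta_i^kV_j-\delta_j^kV_i\,,\tag{1}$$

and the totally antisymmetric axial piece ${}^{(3)}T$. The axial piece drops out of the autoparallel equation. If only the vector piece is present, then

$$\Gamma_{ij}{}^k=\widetilde\Gamma_{ij}{}^k+\delta_i^kV_j-g_{ij}V^k\,.\tag{2}$$

The postulates under examination are:

- **(A)** Small bodies move on autoparallels of $\Gamma$.
- **(G)** Alternatively, they move on geodesics of $g$.
- **(S)** The axis $s\perp u$ of a gyroscope with velocity $u$ is transported by $\Gamma$.

We read (A) and (G) as statements about unparametrized curves. In (S) we require only that the $\Gamma$-derivative of $s$ lie in the span of $s$ and $u$.

Now we turn to matter. Choose coordinates $(t,x)$ with spacelike slices. An elastic body is described by the positions $x(t,X)$ of its material points $X$. Put

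$$v=\partial_tx\,,\qquad u=(1,v)\,,\qquad F=\partial x/\partial X\,.$$

The rest space of $u$ is the space of vectors modulo $u$, which we identify with the vectors tangent to the slice. It carries the metric $h_{ij}=g_{ij}-u_iu_j/g(u,u)$. The action is $\int\mathcal L\,d^3X\,dt$, with

$$\mathcal L=L(t,x,v)-\tfrac12\,c(t,x,v,F)[e,e]\,,\qquad e=FF^{\mathsf T}-B(t,x,v)\,.\tag{3}$$

Here $B$ is the unstressed shape and $c$ is a quadratic form on symmetric matrices. We assume that $B$, $c$, and the inertial mass matrix $\mu=\partial^2L/\partial v\,\partial v$ are positive definite. Otherwise $L$, $B$, and $c$ are arbitrary.

Equation (3) is the general form of a Lagrangian $\mathcal L(t,x,v,F)$ for a homogeneous isotropic solid, such as fused quartz, near a stable unstressed state. Isotropy means that $F$ enters only through $FF^{\mathsf T}$. The unstressed state is a nondegenerate maximum in this variable, and Taylor's theorem then gives (3).

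The free dependence on $(t,x)$ accommodates any coupling of velocity and strain to torsion, to curvature, to their derivatives, to additional fields, and even to nonlocal functionals of the background. Minimal coupling is the special case

$$L=-\rho\sqrt{-g(u,u)}\,,\qquad B=h^{-1}\,,\qquad \mu=\rho\,h/\sqrt{-g(u,u)}\,,\tag{4}$$

with constant $\rho$.

## 3. What has been established so far?

We recall the closest earlier work in chronological order.

- **1971, 1980:** Hehl [5] and Yasskin & Stoeger [6] deduced from the conservation laws that minimally coupled matter needs intrinsic spin to feel torsion.

- **1998:** Kleinert & Pelster [7] related the autoparallels of a gradient torsion to an ordinary action. The sufficiency half of Theorem 4 is their observation; see also [14].

- **1998:** Maulbetsch & Shabanov [8] sought a covariant Lagrangian, analytic in the torsion, for autoparallel motion. By a Fourier analysis at *first order* in the torsion, they found only the gradient case. This is the closest predecessor of Theorem 4, which is nonperturbative and concerns a single given geometry.

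- **2007:** Flanagan & Rosenthal [4] exposed the defects of the model used in [2] and asked whether other torsion theories could be constrained by GPB. Murphy, Nordtvedt & Turyshev [9] computed the gravitomagnetic precession of a gyroscope from the accelerations of its mass elements. Theorem 2 extends that idea to an arbitrary coupling.

- **2008, 2017:** Gralla & Wald [10] derived equations of motion from smooth families of shrinking bodies, a device we borrow. Loomis & Brown [12] obtained the Mathisson–Papapetrou–Dixon equations of general relativity (GR) from a continuum action.

- **2013/14:** Puetzfeld & Obukhov [11] derived multipolar equations for Lagrangians $fL_{\rm mat}$, with a scalar function $f$ of curvature and torsion. For elastic matter and $f>0$, this is the subclass of (3) in which the minimal $L$ and $c$ are multiplied by $f$.

- **2026:** Csillag et al. [15] describe the existence of an action for autoparallels as an open problem. They solve it for torsion-free connections with vectorial nonmetricity, among Lagrangians algebraic in the metric and that vector. We make no ansatz for the Lagrangian and impose a condition at infinity instead.

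## 4. The equations of motion of a small body

Let the body be $X=\epsilon Y$, with $Y$ in a smooth bounded connected domain $\Omega$ whose centroid is the origin. Put $I=\int_\Omega YY^{\mathsf T}d^3Y$. The Euler–Lagrange equations and the free boundary condition read

$$\operatorname{Div}P=\epsilon\,\mathcal E\quad\text{in }\Omega\,,\qquad P\nu=0\quad\text{on }\partial\Omega\,.\tag{5}$$

Here $P=-\mathcal L_F$ is the stress, $\mathcal E=\frac{d}{dt}\mathcal L_v-\mathcal L_x$, the divergence refers to $Y$, and $\nu$ is the normal.

A *small-body family* is a function $x(\epsilon,t,Y)$ on a compact time interval, smooth up to $\epsilon=0$, that is unstressed in the limit:

$$x=z(t)+\epsilon\,[\zeta(t)+A(t)Y]+O(\epsilon^2)\,,\qquad AA^{\mathsf T}=B(t,z,\dot z)\,.\tag{6}$$

It must solve (5), either exactly or with an error that vanishes to all orders in $\epsilon$. The constraint on $A$ leaves three rotational degrees of freedom.

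Let $E=\frac{d}{dt}L_v-L_x$ be the Euler–Lagrange expression of $L$ along $z$, and let $\mathcal J$ be its linearization. With $M=\partial^2L/\partial v\,\partial x$,

$$\mathcal J\xi=\frac{d}{dt}(\mu\dot\xi+M\xi)-M^{\mathsf T}\dot\xi-L_{xx}\xi\,.\tag{7}$$

**Theorem 1.** *A pair $(z,A)$ with $AA^{\mathsf T}=B$ is the limit of a small-body family if and only if*

$$E=0\,,\qquad \operatorname{skew}\big[A^{\mathsf T}(\mathcal JA)\,I\big]=0\,.\tag{8}$$

*Proof of necessity.* Subscripts denote Taylor coefficients in $\epsilon$. From (3),

$$P=2(ce)F+O(e^2)\,,\qquad \mathcal L_v=L_v+O(e)\,,\qquad \mathcal L_x=L_x+O(e)\,.\tag{9}$$

Since $e_0=0$, the first order of (5) is $\operatorname{Div}P_1=E$ with $P_1\nu=0$. Integration over $\Omega$ gives $E=0$.

Next we show that $e_1=0$. Put $\mathsf e=A^{-1}e_1A^{-\mathsf T}$. Expanding the definition of $e$, we find that $\mathsf e$ is the sum of $\partial(A^{-1}x_2)+\partial(A^{-1}x_2)^{\mathsf T}$ and a symmetric matrix $k_{\alpha\beta}+k_{\alpha\beta\gamma}Y^\gamma$ that is affine in $Y$. The latter equals $\partial_\alpha y_\beta+\partial_\beta y_\alpha$ for

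$$y_\alpha=\tfrac12k_{\alpha\beta}Y^\beta+\tfrac14(k_{\alpha\beta\gamma}+k_{\alpha\gamma\beta}-k_{\beta\gamma\alpha})Y^\beta Y^\gamma .$$

Hence $\mathsf e=\partial U+\partial U^{\mathsf T}$ for some $U$. By (9),

$$A^{\mathsf T}P_1=\mathsf C\,\mathsf e\,,\qquad \mathsf C\,\mathsf e:=2A^{\mathsf T}c(A\mathsf eA^{\mathsf T})A\,,$$

and $\mathsf C$ is positive definite on symmetric matrices. Multiply $\operatorname{Div}(\mathsf C\mathsf e)=0$ by $U$ and integrate by parts. The boundary term vanishes, so $\int\operatorname{tr}(\mathsf e\,\mathsf C\mathsf e)=0$. Thus $e_1=0$.

Now $e=O(\epsilon^2)$, and by smoothness the same holds for its time derivative. Equation (9) shows that $\mathcal E_1=\mathcal J(\zeta+AY)$ and that $A^{\mathsf T}P_2$ is symmetric. The second order of (5) is

$$\operatorname{Div}P_2=\mathcal J(\zeta+AY)\,,\qquad P_2\nu=0\,.$$

Multiplying by $A^{\mathsf T}$ on the left and $Y^{\mathsf T}$ on the right, and integrating, we obtain

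$$A^{\mathsf T}(\mathcal JA)\,I=-\int_\Omega A^{\mathsf T}P_2\,d^3Y\,.$$

The right-hand side is symmetric, which proves (8).

*Proof of sufficiency.* We use a standard fact [17]. For a positive definite elasticity tensor, the linear traction problem with smooth data has a smooth solution if and only if the total force and moment vanish. The solution is unique up to a rigid displacement. The expansion below follows the pattern of Signorini's scheme.

Take arbitrary curves $Z(t)$ and $\mathsf A(t)$ with $\mathsf A\mathsf A^{\mathsf T}=B(t,Z,\dot Z)$. Set

$$x=Z+\epsilon\,\mathsf A\Big(Y+\sum_{n\ge1}\epsilon^nU_n\Big),$$

with each $U_n$ orthogonal in $L^2(\Omega)$ to the rigid displacements. Consider first the relaxed problem

$$\mathsf A^{\mathsf T}(\operatorname{Div}P-\epsilon\mathcal E)=\sum_{n\ge1}\epsilon^n\,[\,b_n(t)+W_n(t)Y\,]\,,\qquad P\nu=0\,,$$

with $W_n$ skew. At order $n$ this is a linear traction problem for $U_n$, whose remaining data come from lower orders. Force and moment balance fix $b_n$ and $W_n$ uniquely, and then $U_n$ is determined. All three depend smoothly on finitely many time derivatives of $Z$ and $\mathsf A$. The integrations performed above now give

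$$b_1=-\mathsf A^{\mathsf T}E\,,\qquad W_1=0\,,\qquad e_1=0\,,\qquad \operatorname{skew}(W_2I)=-\operatorname{skew}[\mathsf A^{\mathsf T}(\mathcal J\mathsf A)I]\,.$$

It remains to solve $\sum\epsilon^{n-1}b_n=0$ and $\sum\epsilon^{n-2}W_n=0$. At $\epsilon=0$ these equations are (8). Write $A=B^{1/2}Q$ with $Q$ a rotation, and insert

$$Z=z+\sum_{n\ge1}\epsilon^nZ_n\,,\qquad \mathsf A=B(t,Z,\dot Z)^{1/2}\,Q\exp\sum_{n\ge1}\epsilon^n\Theta_n\,,$$

with $\Theta_n$ skew. Each order yields a linear differential equation for $Z_n$ with leading term $\mu\ddot Z_n$. It then yields one for $\Theta_n$ with leading term $\operatorname{skew}(G\ddot\Theta_nI)$, where $G=A^{\mathsf T}\mu A$.

Both leading coefficients are invertible, the second because $\operatorname{tr}(\Theta^{\mathsf T}G\Theta I)>0$ for $\Theta\ne0$. We thus obtain a formal power series solution of (5). Borel's lemma turns it into a small-body family. ∎

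## 5. The connection that a gyroscope follows

Solve $E=0$ for the free-fall acceleration, $\ddot z=a(t,z,\dot z)$, and define

$$N=-\frac12\frac{\partial a}{\partial v}\,,\qquad D=\frac{d}{dt}+N\,,\qquad \Phi=-\frac{\partial a}{\partial x}-\dot N-N^2 .\tag{10}$$

This is the canonical (Berwald) connection of the free-fall equation. It is *torsion-free*: $\partial N^\alpha{}_\beta/\partial v^\gamma$ is symmetric in $\beta$ and $\gamma$.

Along a solution we have $\mathcal J=\mu(D^2+\Phi)$. Comparison with (7) gives $2\mu N=\dot\mu+M-M^{\mathsf T}$. The symmetric part of this relation says that $D$ preserves $\mu$. Then both $\mathcal J$ and $\mu D^2$ are formally self-adjoint. Consequently,

$$D\mu=0\,,\qquad \mu\Phi=(\mu\Phi)^{\mathsf T}.\tag{11}$$

These are two of the classical Helmholtz conditions [16].

We now let the body be a ball, as in GPB. Precession should be defined without presupposing a connection. Consider a rule that assigns to every direction, at any instant on $z$, a continuous history $s(t)$ of directions. We call it a *precession law* if fast rotors follow it. Precisely, each history must be the uniform limit of the directions $A_j(t)d_j$ of material diameters, for some unit vectors $d_j$ and solutions $A_j$ of (8) with $|\dot A_j(t_0)|\to\infty$.

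**Theorem 2.** *A ball has a precession law along $z$ if and only if $B$ is proportional to $\mu^{-1}$ along $z$. The law is then unique, and it is parallel transport with $D$.*

*Proof.* By (11), we can choose a frame along $z$ in which $\mu=1$ and $D=d/dt$. Since $I\propto1$ and $\Phi$ is symmetric in this frame, (8) integrates to

$$A^{\mathsf T}\dot A-\dot A^{\mathsf T}A=\Lambda=\text{const}.\tag{12}$$

Write $A=B^{1/2}Q$ and $\dot Q=Q\Theta$. With $G=Q^{\mathsf T}BQ$, equation (12) becomes

$$G\Theta+\Theta G=\Lambda+O(1)\,,$$

where the remainder comes from $\dot B$ and is bounded independently of the solution.

Suppose a precession law exists. Fix an interior instant $t_*$ and a direction $s(t_*)$. For the approximating sequence, $|\Lambda_j|\to\infty$. Pass to a subsequence along which $d_j$, $Q_j(t_*)$, and $\Lambda_j/|\Lambda_j|$ converge, and call the limit of the diameters $d$.

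In the fast time $\tau=|\Lambda_j|(t-t_*)$, the $Q_j$ converge locally uniformly to a solution of

$$dQ/d\tau=Q\Theta\,,\qquad G\Theta+\Theta G=\Lambda_*\neq0\,,$$

with $B$ frozen at $t_*$. In this limit $B^{1/2}Qd$ keeps the direction $s(t_*)$. Hence $k=Qd$ is a constant unit vector, and $\Theta$ generates a rotation about $d$ at some rate $\omega(\tau)$.

The axial vector of $G\Theta+\Theta G$ is

$$\omega\,(\operatorname{tr}G-G)d=\omega\,Q^{\mathsf T}(\operatorname{tr}B-B)k\,,$$

and it is a nonzero constant. Its length shows that $\omega$ is a nonzero constant. Its component perpendicular to $d$ rotates at this rate and must therefore vanish. Thus $k$ is an eigenvector of $B$. Since $s(t_*)$ was arbitrary, $B\propto1$.

Conversely, let $B=\beta(t)^2\,1$. Then (12) reads $2\beta^2Q^{\mathsf T}\dot Q=\Lambda$. The ball turns about an axis fixed both in the material and in the $D$-parallel frame, so $D$ is a precession law.

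Finally, every material diameter returns to its initial direction after each revolution. The return times become dense as $|\Lambda|\to\infty$. Every continuous uniform limit of such directions is therefore constant in this frame, which proves uniqueness. ∎

Two couplings that produce the same free fall thus cannot produce different precession laws. To compare with (S), we translate (10) into four dimensions.

**Lemma 1.** *Suppose the free-fall curves are the autoparallels of a symmetric connection $\nabla$ with curvature $R$. Then, on the rest space, $D=\nabla_u$ and $\Phi=R(\cdot,u)u$, each up to an additive multiple of the identity.*

*Proof.* Let $\gamma_{ij}{}^k$ be the coefficients of $\nabla$, and put $\kappa=\gamma^0(u,u)$. Then $a^\alpha=-\gamma^\alpha(u,u)+\kappa v^\alpha$, so that

$$(N\xi)^\alpha=\gamma^\alpha(u,\xi)-v^\alpha\gamma^0(u,\xi)-\tfrac12\kappa\,\xi^\alpha .$$

This says $D=\nabla_u-\kappa/2$ modulo $u$. Since $\nabla_uu=\kappa u$, the deviation equation is $\nabla_u^2\xi-\kappa\nabla_u\xi+R(\xi,u)u=0$ modulo $u$. Comparison with $(D^2+\Phi)\xi=0$ gives $\Phi=R(\cdot,u)u+\dot\kappa/2-\kappa^2/4$. ∎

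For minimal coupling (4), Theorem 2 and Lemma 1 give Riemannian transport. This is the conclusion of [1] for the GPB rotors.

We also need some algebra. Part (c) of the next lemma is essentially the light-cone compatibility result of Matveev & Scholz [13].

**Lemma 2.** *Consider the following conditions at an event.*

*(a) $T(u,s)\wedge u\wedge s=0$ for all $s\perp u$, on an open set of timelike $u$.*

*(b) $K(u)s\wedge u\wedge s=0$ for all $s\perp u$, on an open set of timelike $u$.*

*(c) $K(u)u\wedge u=0$ on an open subset of the null cone.*

*Each of (a) and (b) implies ${}^{(1)}T={}^{(3)}T=0$, and (c) implies ${}^{(1)}T=0$.*

*Proof.* By analyticity and homogeneity, each condition extends to all timelike or all null $u$, respectively. Its solutions then form a Lorentz-invariant subspace, which must be a sum of irreducible pieces.

By (1) and (2), the vector piece satisfies all three conditions. The axial piece violates (a) and (b), because it makes $T(u,s)=-2K(u)s$ orthogonal to both $u$ and $s$.

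In an orthonormal frame, take $K(u)s=u^1(s^1e_2-s^2e_1)$, which has no axial piece. For $u=2e_0+e_1$ and $s=e_2$, we get $T(u,s)=-K(u)s=e_1$, violating (a) and (b). For $u=e_0+e_1$, we get $K(u)u=e_2$, violating (c). Hence the tensor piece violates all three. ∎

**Theorem 3.** *Let matter of the form (3) obey (A) or (G) on an open set of events and velocities, and let (S) be a precession law there. Then ${}^{(1)}T={}^{(3)}T=0$ at these events. In case (G), the precession is exactly the Riemannian one.*

*Proof.* By Theorem 2 and Lemma 1, the axis is transported by the symmetric part of $\Gamma$ in case (A), and by $\widetilde\Gamma$ in case (G). The $\Gamma$-derivative of $s$ differs from these derivatives by $\frac12T(u,s)$ and $-K(u)s$, respectively. So (S) implies condition (a) or (b) of Lemma 2. ∎

## 6. On autoparallels

March et al. use (A) without (S), so (A) must also be examined alone. Only the particle Lagrangian $L$ enters this section, and elasticity plays no role.

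By the *exterior of an isolated source* we mean a simply connected region with two properties.

First, for some $\delta>0$ and uniformly in $t$, asymptotically Cartesian coordinates exist in which

$$g-\eta=O(r^{-\delta})\,,\qquad \partial g,\;T=O(r^{-1-\delta})\,,\qquad \partial^2g,\;\partial T=O(r^{-2-\delta})\,.\tag{13}$$

Second, each event has a future null vector $u_0$ such that the causal autoparallels with initial velocity near $u_0$ *escape*. This means that they stay in the region for all affine parameters $\lambda\ge0$, with bounded velocity and with $r/(1+\lambda)$ bounded away from zero, uniformly in the initial velocity.

At large $r$ the second property follows from the first. Indeed, an outward velocity changes only by $O(r^{-\delta})$ along the whole curve.

We require inertia to become special-relativistic far from the source:

**(∞)** Along each escaping timelike world line, the ratio of the largest to the smallest eigenvalue of $h^{-1}\mu$ tends to 1.

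No uniformity in the velocity is demanded.

**Theorem 4.** *In the exterior of an isolated source, the timelike autoparallels of $\Gamma$ are the extremals of some $L(t,x,v)$ with $\mu>0$ and (∞) if and only if*

$${}^{(1)}T=0\qquad\text{and}\qquad V=d\sigma\ \text{ for a scalar }\sigma\,.\tag{14}$$

*They are then the geodesics of $\hat g=e^{2\sigma}g$.*

*Proof.* Suppose that $L$ exists. Let $\nabla$ be the symmetric part of $\Gamma$, and write $\nabla=\widetilde\nabla+C$. Then $C(u,u)=-K(u)u$, and metric compatibility gives

$$g(C(u,u),u)=0\quad\text{for all }u\,.\tag{15}$$

We now take $u$ to be the affine tangent of an autoparallel. A prime denotes $\nabla_u$, and $\Psi\xi=R(\xi,u)u$. By (15), $g(u,u)$ is constant along the curve.

*Step 1: the mass matrix is fixed from infinity.* By (13), parallel transport from $\lambda=0$ to infinity converges, uniformly for causal initial velocities near $u_0$. Let $\bar g$ be the $\nabla$-parallel metric along the curve that tends to $\eta$. It depends continuously on the initial velocity, up to and including the null cone. Moreover, $\bar g(u,u)=g(u,u)$, since both are constant and they agree at infinity. Put

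$$p=\bar g(u,\cdot)\,,\qquad H=p\otimes p-g(u,u)\,\bar g\,.$$

The form $H$ is parallel and annihilates $u$. For timelike $u$, it approaches a positive multiple of $h$ at infinity.

By (11) and Lemma 1, $\mu$ is parallel up to scale. The eigenvalue ratios of $H^{-1}\mu$ on the rest space are therefore constant, and by (∞) they equal 1. So $\mu\propto H$, and the second condition in (11) becomes

$$H(\Psi\xi,\chi)=H(\Psi\chi,\xi)\,.\tag{16}$$

At each fixed $\lambda$, this identity passes by continuity to the null autoparallels near $u_0$. There $H=p\otimes p$ with $p\neq0$. Hence, along each of these null curves,

$$p\circ\Psi\ \text{ is a multiple of }p\,.\tag{17}$$

*Step 2: an equation for $q=g(u,\cdot)$.* Polarizing (15) gives $2g(C(\xi,u),u)=-g(C(u,u),\xi)$. It follows that

$$q'=-\tfrac12\,g(C(u,u),\cdot)\,,\qquad (\nabla_\xi g)(u,u)=-2q'(\xi)\,.\tag{18}$$

Let $\xi$ be a Jacobi field, so that $\xi''=-\Psi\xi$. By (18), the variation of the conserved quantity $g(u,u)$ along $\xi$ is $2[q(\xi')-q'(\xi)]$. This expression is therefore constant. Differentiating it, and using that $\xi$ is arbitrary at any given point, we get

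$$q''+q\circ\Psi=0\,.\tag{19}$$

*Step 3: the tensor piece vanishes.* Work along one of the null curves of Step 1, in a parallel frame. By (17), equation (19) descends to covectors modulo $p$. Denote the class of $q$ by $[q]$.

At infinity $q-p\to0$, and $q'\to0$ by (18). Integrating (19) twice from infinity gives

$$[q](\lambda)=-\int_\lambda^\infty(\lambda_1-\lambda)\,\big([q]\circ\Psi\big)(\lambda_1)\,d\lambda_1\,.$$

Since $\Psi=O(\lambda^{-2-\delta})$, we obtain

$$\sup_{[\lambda,\infty)}\big|[q]\big|\le\text{const}\cdot\lambda^{-\delta}\sup_{[\lambda,\infty)}\big|[q]\big|\,.$$

Thus $[q]=0$ for large $\lambda$. By uniqueness for linear differential equations, $[q]=0$ along the whole curve.

So $q$ is a nowhere vanishing multiple of the parallel covector $p$, and $q'$ is proportional to $q$. By (18), $K(u)u\wedge u=0$ for all null $u$ near $u_0$. Lemma 2(c) gives ${}^{(1)}T=0$ at the initial event, which was arbitrary.

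*Step 4: the vector piece is a gradient.* By (2), the unparametrized autoparallels are now those of the symmetric Weyl connection

$$\hat\Gamma_{ij}{}^k=\widetilde\Gamma_{ij}{}^k+\delta_i^kV_j+\delta_j^kV_i-g_{ij}V^k\,,\qquad \hat\nabla g=-2V\otimes g\,.\tag{20}$$

This connection preserves $h$ up to scale along the curves. As in Step 1, (∞) gives $\mu\propto h$ on escaping timelike lines. By (11) and Lemma 1, $g(\hat R(\xi,u)u,\chi)$ is then symmetric in $\xi,\chi\perp u$.

For $\xi\perp u$, inserting (20) into the curvature yields

$$\hat R(\xi,u)u=\widetilde R(\xi,u)u-g(u,u)\big[\widetilde\nabla_\xi V-V(\xi)V\big]+\dots,$$

where the dots stand for a multiple of $u$ and a $\xi$-independent scalar times $\xi$. Only the derivative term can have an antisymmetric part. Hence $dV(\xi,\chi)=0$ for all $\xi,\chi\perp u$, that is, $dV\wedge q=0$. This holds for an open set of $u$, so $dV=0$ and $V=d\sigma$.

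*Sufficiency.* If (14) holds, then (20) is the Christoffel connection of $\hat g$. The Lagrangian $L=-\rho\sqrt{-\hat g(u,u)}$ has the required extremals, and $\mu\propto h$ everywhere. ∎

The proof uses (A) at all speeds, as it is postulated. If one works only to first order in the deviations from special relativity, $H$ in (16) takes its flat value. Equation (16) is then polynomial in $u$, and an open set of slow velocities suffices. That approximation is essentially the case treated in [8].

## 7. Consequences for Mao et al. and March et al.

Theorems 3 and 4 combine to give a complete answer for matter of the form (3).

**Corollary.** *In the exterior of an isolated source, (A) and (S) hold for some Lagrangian (3) obeying (∞) if and only if*

$$T_{ij}{}^k=\delta_i^k\,\partial_j\sigma-\delta_j^k\,\partial_i\sigma\,.\tag{21}$$

*All orbits and gyroscope axes are then those of the torsion-free metric $\hat g=e^{2\sigma}g$, which has the same light cones as $g$.*

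*Proof.* Necessity follows from Theorems 3 and 4. For sufficiency, couple the matter minimally to $\hat g$. By Theorem 2 and Lemma 1, its axes follow (20). The connections (2) and (20) differ by $V_i\delta_j^k$, so they transport directions identically. ∎

Let us see what remains of the parameters of [2,3]. For a source of mass $m$ and angular momentum $J$, their torsion reads, in our normalization,

$$T_{tr}{}^t=t_1\frac{m}{r^2}+2t_3\frac{m^2}{r^3}\,,\qquad T_{r\theta}{}^\theta=T_{r\phi}{}^\phi=t_2\frac{m}{r^2}+2t_4\frac{m^2}{r^3}\,,$$

$$T_{r\phi}{}^t=w_1\frac{J\sin^2\theta}{r^2}\,,\qquad T_{t\phi}{}^r=w_3\frac{J\sin^2\theta}{r^2}\,,\qquad T_{tr}{}^\phi=w_5\frac{J}{r^4}\,,$$

$$T_{\theta\phi}{}^t=w_2\frac{J\sin\theta\cos\theta}{r}\,,\qquad T_{t\phi}{}^\theta=w_4\frac{J\sin\theta\cos\theta}{r^3}\,,\qquad T_{t\theta}{}^\phi=-w_4\frac{J\cot\theta}{r^3}\,.$$

To the orders displayed, the $t$-terms have no axial piece and the $w$-terms have no trace. The tensor piece therefore vanishes precisely if the $t$-terms have the form (1) and the $w$-terms are totally antisymmetric. By Theorem 4, postulate (A) alone requires

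$$t_2=-t_1\,,\qquad t_4=-t_3\,,\qquad w_1=w_3=-w_5\,,\qquad w_2=w_4\,.\tag{22}$$

The two surviving $w$-combinations are axial and do not affect orbits. If (S) is added, all five $w$'s vanish. Of the seven parameters of Mao et al., only $t_1$ is left. Together with $t_3$, it is absorbed into the metric by

$$\sigma=-t_1\frac mr-t_3\frac{m^2}{r^2}\,.$$

We can check this against a published formula. March et al. write $-g_{tt}=1+\mathcal Hm/r+\mathcal Im^2/r^2$ and $g_{rr}=1+\mathcal Fm/r$. Expressing $\hat g$ in its own area radius $\hat r=e^\sigma r$, and imposing the Newtonian limit, we find

$$\hat{\mathcal H}=\mathcal H-2t_1=-2\,,\qquad \hat{\mathcal F}=\mathcal F-2t_1\,,\qquad \hat{\mathcal I}=\mathcal I+6t_1-2t_1^2-2t_3\,.$$

With $t_2=-t_1$, the coefficient of the perihelion advance in Eq. (7.11) of [3] becomes

$$-\mathcal H+\tfrac12\mathcal F+2t_2+t_1^2-\tfrac12\mathcal I+t_3\;=\;2+\tfrac12\hat{\mathcal F}-\tfrac12\hat{\mathcal I}\,.$$

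The right-hand side is the torsion-free expression for $\hat g$, as it must be.

Our results have a definite scope. We treat test bodies and neglect their self-gravity. Theorem 1 is asymptotic in the size of the body and does not assert the existence of exact solutions at finite size. The Lagrangian (3) contains neither internal spin variables nor higher derivatives of the motion, such as the vorticity. Also, a specific nonminimal model with its own field equations can still be tested through its effect on $L$ and $B$, as in [11].

Within this scope, nonminimal coupling does not rescue the framework of Mao et al. and March et al. For every torsion field, their postulates either cannot be realized or predict the same motion as a spacetime without torsion.

Spin-polarized matter lies outside (3). Its intrinsic spin couples to the axial torsion already under minimal coupling, so polarized bodies [18] remain the appropriate probes.

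## References

[1] F.W. Hehl, Yu.N. Obukhov, D. Puetzfeld, Phys. Lett. A 377 (2013) 1775, arXiv:1304.2769.

[2] Y. Mao, M. Tegmark, A.H. Guth, S. Cabi, Phys. Rev. D 76 (2007) 104029, arXiv:gr-qc/0608121.

[3] R. March, G. Bellettini, R. Tauraso, S. Dell'Agnello, Phys. Rev. D 83 (2011) 104008, arXiv:1101.2789. Equation numbers refer to the arXiv version.

[4] É.É. Flanagan, E. Rosenthal, Phys. Rev. D 75 (2007) 124016, arXiv:0704.1447.

[5] F.W. Hehl, Phys. Lett. A 36 (1971) 225.

[6] P.B. Yasskin, W.R. Stoeger, Phys. Rev. D 21 (1980) 2081.

[7] H. Kleinert, A. Pelster, *Novel geometric gauge invariance of autoparallels*, arXiv:gr-qc/9801030.

[8] C. Maulbetsch, S.V. Shabanov, *The inverse variational problem for autoparallels*, arXiv:gr-qc/9808020.

[9] T.W. Murphy, K. Nordtvedt, S.G. Turyshev, Phys. Rev. Lett. 98 (2007) 071102, arXiv:gr-qc/0702028.

[10] S.E. Gralla, R.M. Wald, Class. Quantum Grav. 25 (2008) 205009.

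[11] D. Puetzfeld, Yu.N. Obukhov, Phys. Rev. D 88 (2013) 064025, arXiv:1308.3369; *Prospects of detecting spacetime torsion*, arXiv:1405.4137; Phys. Rev. D 90 (2014) 084034.

[12] S.P. Loomis, J.D. Brown, *Continuous body dynamics and the Mathisson-Papapetrou-Dixon equations*, arXiv:1701.01545.

[13] V.S. Matveev, E. Scholz, *Light cone and Weyl compatibility of conformal and projective structures*, arXiv:2001.01494.

[14] Yu.N. Obukhov, D. Puetzfeld, Phys. Rev. D 104 (2021) 044031, arXiv:2105.08428.

[15] L. Csillag, N. Voicu, S. Elgendi, C. Pfeifer, *On the Finsler variational nature of autoparallels in metric-affine geometry*, arXiv:2603.18416. For torsion-free connections, see also L. Heisenberg, arXiv:2603.11581.

[16] J. Douglas, Trans. Amer. Math. Soc. 50 (1941) 71; W. Sarlet, J. Phys. A 15 (1982) 1503.

[17] J.E. Marsden, T.J.R. Hughes, *Mathematical Foundations of Elasticity*, Prentice-Hall, 1983, Chapters 6 and 7.

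[18] W.-T. Ni, Rep. Prog. Phys. 73 (2010) 056901.
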